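\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\mx}{\mu^{\max}}
\newcommand{\Ll}{L_{\log}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
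\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\ord}{\operatorname{ord}}

\title[Fano orbifold surfaces in positive characteristic]{Campana rational connectedness of Fano orbifold surfaces in every positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Over an algebraically closed field of any characteristic $p>0$ we determine which klt Fano orbifold surfaces are strongly Campana uniruled, and show that they are exactly the separably Campana rationally connected ones. The surface need not be del Pezzo, the boundary may be reducible, and $p$ may divide the multiplicities. Both properties hold whenever the multiplicities are prime to $p$. They hold for all Fano orbifold surfaces if and only if $p\in\{29,31,37\}$ or $p\geq 43$. We also settle the question for orbifolds on projective space of any dimension. Three appendices contain the estimates needed in characteristics $2$, $3$ and $5$.
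\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Campana curves and their deformations}

Let $k$ be an algebraically closed field. A \emph{klt Campana orbifold} $(X,\Delta)$ consists of a smooth projective variety $X$ and a divisor
\[
\Delta=\sum_i\Bigl(1-\frac1{m_i}\Bigr)D_i,\qquad m_i\in\Z_{\geq2},
\]
whose support $D=\sum_iD_i$ has strict normal crossings (SNC). It is \emph{Fano} if $-(K_X+\Delta)$ is ample. By a \emph{Campana curve} we mean a non-constant map $f:\PP^1\to X$, with image not in $D$, such that every non-zero coefficient of $f^*D_i$ is at least $m_i$.

Chen, Lehmann and Tanimoto \cite{CLT} defined free and very free Campana curves in all characteristics. They call $(X,\Delta)$ \emph{strongly Campana uniruled} if some free Campana curve has class in the interior of $\Nef_1(X)$. In characteristic $0$ this is the key hypothesis of their weak approximation theorem.

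In characteristic $p$, any rational curve not contained in $D$ becomes a Campana curve after composition with a power of Frobenius. The meaningful questions there concern free curves and \emph{separable} Campana rational connectedness (Definition \ref{def:free}).

\subsection{Campana's conjecture}

\begin{conjecture}[{\cite[Conjecture 9.10]{Cam11}, \cite[Conjectures 5.8 and 5.10]{CLT}}]\label{conj}
In characteristic $0$, Fano orbifolds are Campana rationally connected and strongly Campana uniruled.
\end{conjecture}

Curves and toric pairs are treated in \cite{CLT}. Dandapat \cite{Dan} proved the conjecture when $X$ is a del Pezzo surface of degree at most $6$ or $\PP^1\times\PP^1$, and for the other del Pezzo surfaces when $D$ is irreducible. Lehmann and Tanimoto \cite{LT} constructed free Campana curves of possibly higher genus in all dimensions. Chen and Tseng \cite{CT1,CT2} then proved the whole conjecture over $\mathbb C$.

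The arguments of \cite{Dan,CT1,CT2} rely on generic smoothness. In characteristic $p$, the published case known to us is that of a toric variety with its toric boundary \cite{CLT}. We give the complete answer for surfaces.

\subsection{Main results}

From now on $\operatorname{char}k=p>0$.

\begin{definition}\label{def:star}
Put $m^*=m+1$ if $p\mid m$, and $m^*=m$ otherwise. Set
\[
\Delta^*=\sum_i\Bigl(1-\frac1{m_i^*}\Bigr)D_i .
\]
For a prime divisor $\Gamma$ put $m_\Gamma=m_i$ if $\Gamma=D_i$, and $m_\Gamma=1$ if $\Gamma\not\subset D$.

A \emph{ruling} of a surface is a morphism $\pi:X\to\PP^1$ with general fibre $\PP^1$. The \emph{tame multiplicity} of a fibre $\pi^*(z)=\sum_\Gamma\mu_\Gamma\Gamma$ is
\[
m_z=\min\{\mu_\Gamma m_\Gamma^*\ :\ p\nmid\mu_\Gamma\}.
\]
\end{definition}

Every fibre has a component with $\mu_\Gamma=1$, so $m_z$ is defined. It is prime to $p$.

\begin{thmA}\label{thmA}
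For a Fano orbifold $(X,\Delta)$ of dimension two the following are equivalent.
\begin{enumerate}
\item $(X,\Delta)$ is separably Campana rationally connected.
\item $(X,\Delta)$ is strongly Campana uniruled.
\item There is a very free Campana curve of ample class which avoids $\Sing D$ and whose contact orders are prime to $p$.
\item $K_X+\Delta^*$ is not pseudo-effective, and $\sum_{z\in\PP^1}(1-1/m_z)<2$ for every ruling of $X$.
\end{enumerate}
\end{thmA}

\begin{corA}\label{corB}
These conditions hold if no $m_i$ is divisible by $p$. They also hold if $p\geq7$ and $X\neq\PP^2$.
\end{corA}

\begin{corA}\label{corC}
These conditions hold for all Fano orbifold surfaces over $k$ if and only if
\[
p\notin\{2,3,5,7,11,13,17,19,23,41\}.
\]
For each of the ten listed primes there is a counterexample supported on four lines in $\PP^2$.
\end{corA}

Our construction of curves works in every dimension. Let $\cX$ be the root stack of $X$ of order $m_i^*$ along $D_i$.

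\begin{thmA}\label{thmD}
For any klt Campana orbifold $(X,\Delta)$ the following are equivalent.
\begin{enumerate}
\item $(X,\Delta)$ is separably Campana rationally connected.
\item There is a very free Campana curve.
\item For the class $\alpha$ of some free rational curve on $X$, every non-zero subsheaf of $\Omega_\cX$ has negative $\alpha$-degree.
\end{enumerate}
Given $\alpha$ as in \textup{(3)}, the curve in \textup{(2)} can be chosen with class a multiple of $\alpha$, disjoint from $\Sing D$, and with contact orders prime to $p$.
\end{thmA}

\begin{thmA}\label{thmE}
Let $X$ be $\PP^n$, or a smooth complete intersection of dimension at least $3$ containing a free rational curve. Then a klt Campana orbifold $(X,\Delta)$ is separably Campana rationally connected if and only if $-(K_X+\Delta^*)$ is ample.
\end{thmA}

\subsection{Strategy of the proof}

A contact of order divisible by $p$ contributes nothing to first order when the contact point moves. This is why $\Delta^*$ appears, and it leads to the obstructions in Theorem \ref{thmA}(4). Existence has three steps.

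\begin{enumerate}
\item[(i)] Free rational curves of large degree compute the maximal slope of a vector bundle (Proposition \ref{prop:restriction}). A theorem of this kind in characteristic $0$ is due to Lehmann, Riedl and Tanimoto \cite{LRT}. Our proof avoids the Grauert--M\"ulich theorem. It descends a subsheaf from extremal curves, as Shen \cite{Shen} and Tian \cite{Tian} do for the tangent bundle.

\item[(ii)] We take a rational curve on which $T_\cX$ is positive and compose it with Frobenius, following Mori \cite{Mori}. The positivity grows while the number of boundary points stays fixed. This leaves room to split the contacts into contacts of order prime to $p$ (Proposition \ref{prop:construction}). The auxiliary scheme used here is close to the frame schemes of \cite{CT1,CT2} and the Seifert bundles of \cite{LT}. The slope condition is Campana's \cite{Cam16}. For varieties in characteristic $p$, Jovinelly, Lehmann and Riedl \cite{JLR} expect such a condition to produce very free rational curves.

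\item[(iii)] On a surface we check the slope condition by means of rulings. As in \cite{Dan}, we start from the inequality $\Delta\cdot F<2$ for a fibre $F$. The hard case is that in which $\Delta^*\cdot F\geq2$ for every ruling.
\end{enumerate}

\begin{remark}[Higher dimensions]
The first assertion of Corollary \ref{corB} fails in dimension four, even for $\Delta=0$, by an example of Waldron and Witaszek \cite{WW} in characteristic $2$. Moreover, every prime is exceptional in some dimension. Indeed, $\PP^{p-1}$ with a smooth hypersurface of degree $p+1$ and multiplicity $p$ is Fano, but $K_X+\Delta^*\equiv0$, so Theorem \ref{thmE} applies.
\end{remark}

\begin{remark}
Unlike the complex curves of \cite{CT2}, our curves need not have contact orders divisible by the multiplicities. The prime $41$ is also a threshold in the theory of quasi-$F$-splittings \cite{KTTWYY}, which we do not use.
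\end{remark}

\subsection{Organisation of the paper}

Section \ref{sec:prelim} collects preliminaries. Theorems \ref{thmD} and \ref{thmE} are proved in Section \ref{sec:crc}, and Theorem \ref{thmA} and its corollaries in Section \ref{sec:surfaces}. Appendices \ref{app:two}--\ref{app:five} finish the proof of Proposition \ref{prop:hard}.

\subsection*{Conventions}
The letter $q$ denotes a power of $p$, and $\Fr_q$ is the corresponding power of the absolute Frobenius. Tensor products of torsion-free sheaves are taken modulo torsion. On a surface, a \emph{negative curve} is an irreducible curve of negative self-intersection.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}\label{ss:notation}

We write
\[
K^*=K_X+\Delta^*,\qquad a_\Gamma=1/m_\Gamma^*,\qquad b_\Gamma=1/m_\Gamma,
\]
and $a_i,b_i$ when $\Gamma=D_i$.

A \emph{free class} is the numerical class of a non-constant map $\PP^1\to X$ that is free in the usual sense. We use the following facts from \cite[II.3 and II.7]{Kol}. The evaluation map of $\Hom(\PP^1,X)$ is smooth along free curves, so a general free curve avoids a given subset of codimension two. Two free curves can be moved to meet and then smoothed, so sums of free classes are free.

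A general very free curve is transverse to a given smooth divisor $\Gamma$. Indeed, the evaluation map to $1$-jets of $X$ is smooth, and the $1$-jets of $\Gamma$ have codimension two.

\subsection{The normal complex and free Campana curves}

Let $f$ be a Campana curve and let $\Sigma=f^{-1}(D)$, with its reduced structure. The normal complex $N_f$ is the cone of $T_{\PP^1}(-\Sigma)\to f^*T_X(-\log D)$.

\begin{definition}[{cf.\ \cite[Sections 4 and 5]{CLT}}]\label{def:free}
The Campana curve $f$ is \emph{free} if $H^1(N_f(-1))=0$, and \emph{very free} if $H^1(N_f(-2))=0$. The orbifold is \emph{separably Campana rationally connected} if there is a family $M\times\PP^1\to X$ of Campana curves, with marked contact points and constant contact orders, such that $M\times\PP^1\times\PP^1\to X\times X$ is dominant and separable.
\end{definition}

It is convenient to replace $N_f$ by the vector bundle
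\[
T_f=f^*T_X(-\log D)+df(T_{\PP^1})\ \subset\ f^*T_X .
\]

\begin{lemma}\label{lem:Tf}
Let $f$ be a Campana curve.
\begin{enumerate}
\item $f$ is free (resp.\ very free) if and only if $T_f$ is nef (resp.\ ample).
\item Let $x$ be a local equation of a prime divisor $\Gamma$ not containing the curve, and let $c=\ord_tf^*x$. For a section $v$ of $T_f$ near $t$, the function $v(x)/f^*x$ has a pole of order at most $a_\Gamma c$.
\item $\deg T_f\leq-K^*\cdot f$.
\item First order deformations of $f$ in a family with constant contact orders are sections of $T_f$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $P$ be the pushout of $T_{\PP^1}\leftarrow T_{\PP^1}(-\Sigma)\to f^*T_X(-\log D)$. Then $N_f$ is the cone of $T_{\PP^1}\to P$, and $T_f$ is $P$ modulo torsion. Hence $H^1(N_f(-j))=H^1(T_f(-j))$ for $j=1,2$.

(2) This is clear if $\Gamma\not\subset D$. Otherwise a pole can come only from $d\log f^*x$, which has at most a simple pole, with residue $c$. If $p\nmid c$, the Campana condition gives $c\geq m_\Gamma^*$.

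(3) The quotient $T_f/f^*T_X(-\log D)$ has length at most one at each point. It is supported at points where some contact order $c_i$ is prime to $p$, hence at least $m_i^*$. So its total length is at most $\sum_i a_iD_i\cdot f$.

(4) Near a contact point $\tau$, the pullback of an equation of $D_i$ is a unit times $(t-\tau)^{c_i}$. If $v$ is the first order deformation and $\dot\tau$ is the velocity of $\tau$, differentiation shows that $v+\dot\tau\,df(\partial_t)$ is logarithmic.
\end{proof}

\subsection{The orbifold cotangent bundle}

Since $p\nmid m_i^*$, the root stack $\rho:\cX\to X$ is a smooth Deligne--Mumford stack. Take local coordinates in which the components of $D$ are $x_i=0$, and call the other coordinates $x_j$. Then $\Omega_\cX\subset\rho^*\Omega_X(\log D)$ has basis $x_i^{a_i}d\log x_i,\ dx_j$, and its determinant has class $K^*$.

Let $\alpha\in\Nef_1(X)$. For a torsion-free sheaf $E$ on $X$ or $\cX$, let $\mx_\alpha(E)$ be the supremum of the $\alpha$-slopes of its non-zero subsheaves. It is finite, convex and homogeneous in $\alpha$, and it depends only on $E$ in codimension one. For rational $\alpha$ the slopes form a discrete set, so the supremum is attained and Harder--Narasimhan filtrations exist. On $\PP^1$, the number $\mx$ is the largest degree of a line bundle summand.

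Let $V$ be torsion-free on $X$, and let $f$ be a free rational curve of class $\alpha$ along which $V$ is locally free. Restriction to a general deformation of $f$ and semicontinuity give
\begin{equation}\label{eq:easy}
\mx_\alpha(V)\leq\mx(f^*V).
\end{equation}

For integers $0\leq u_i\leq q$, the residue maps define a vector bundle on $X$,
\[
W(q,u)=\ker\Bigl(\Fr_q^*\Omega_X(\log D)\to\bigoplus_i\OO_{qD_i}\to\bigoplus_i\OO_{u_iD_i}\Bigr).
\]
It has local basis $x_i^{u_i}\Fr_q^*d\log x_i,\ \Fr_q^*dx_j$. Comparing bases, we get
\begin{equation}\label{eq:round}
\bigl|\mx_\alpha(W(q,u))-\mx_\alpha(\Fr_q^*\Omega_\cX)\bigr|\leq\sum_i|u_i-qa_i|\,D_i\cdot\alpha .
\end{equation}

\subsection{Fano orbifold surfaces}

Call a list of integers $m\geq2$ \emph{spherical} if $\sum(1-1/m)<2$. Such a list has at most two entries, or is one of
\[
(2,2,n),\quad(2,3,3),\quad(2,3,4),\quad(2,3,5).
\]
The \emph{branches} of a component $\Gamma$ of $D$ are the local branches of $D-\Gamma$ at the points of $\Gamma$.

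\begin{lemma}\label{lem:surface}
Let $(X,\Delta)$ be a Fano orbifold surface.
\begin{enumerate}
\item Every smooth rational curve $\Gamma$ satisfies
\begin{equation}\label{eq:adj}
\sum_{D_i\neq\Gamma}(1-b_i)\,D_i\cdot\Gamma<2+b_\Gamma\Gamma^2 .
\end{equation}
If $\Gamma\subset D$ and $\Gamma^2\leq0$, the multiplicities of its branches form a spherical list.
\item $X$ is rational. Its cone of curves is generated by finitely many smooth rational curves, which are negative if the Picard number is at least $3$. A negative curve $\Gamma\not\subset D$ is a $(-1)$-curve with $D\cdot\Gamma\leq1$.
\item Let $\beta:X\to X'$ be a birational morphism to a smooth surface with $\beta_*D$ SNC. Then $(X',\beta_*\Delta)$ is a Fano orbifold. The log discrepancy of an exceptional curve $\Gamma$ with respect to it is greater than $b_\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is adjunction applied to $(K_X+\Delta)\cdot\Gamma<0$.

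By the cone theorem for log surfaces \cite{Tan}, the cone of curves is generated by finitely many curves. Extremal ones have $\Gamma^2\leq0$ if the Picard number is $2$, and $\Gamma^2<0$ if it is larger. Any curve with $\Gamma^2\leq0$ satisfies $(K_X+\Gamma)\cdot\Gamma\leq(K_X+\Delta)\cdot\Gamma<0$, so it is smooth and rational. Hence $X$ does not map onto an irrational curve. As $-K_X$ is big, $X$ is rational. The last claim of (2) follows from \eqref{eq:adj}.

Part (3) follows from Nakai's criterion and the negativity lemma.
\end{proof}

We also use the standard description of a reducible fibre of a ruling. It contains a $(-1)$-curve $E$. Such a curve meets at most two other components, and its multiplicity in the fibre is the sum of theirs. If that multiplicity is one, the fibre contains a second $(-1)$-curve.

\section{Campana rational connectedness}\label{sec:crc}

In this section $(X,\Delta)$ is a klt Campana orbifold of any dimension.

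\subsection{Lemmas}

Let $X^\circ\subset X$ be open and let $M\subset\Hom(\PP^1,X^\circ)$ be an open set of free curves. Suppose that $f_0,f_1\in M$ and $f_0(t_0)=f_1(t_1)=x$. Let $S$ be the blow-up of $\PP^1_{k[[\varepsilon]]}$ at the point $t_0$ of the closed fibre. Its closed fibre is $R\cup T$, with $T$ exceptional.

Map $R$ by $f_0$ and $T$ by $f_1$, with the node at $t_1$. By freeness this extends to $\psi:S\to X^\circ$, and the generic fibre $\psi_\eta$ is free.

\begin{lemma}\label{lem:hecke}
Let $W$ be a vector bundle on $X^\circ$ with the same splitting type $w_1\geq w_2\geq\cdots$ on all members of $M$. Then $\mx(\psi_\eta^*W)\leq2w_1$.

If $w_1>w_2$ and the summands $\OO(w_1)$ of $f_0^*W$ and $f_1^*W$ give different lines in $W_x$, then $\mx(\psi_\eta^*W)\leq w_1+w_2$.
\end{lemma}

\begin{proof}
We first show that $\psi^*W$ splits on the completion $\widehat S$ of $S$ along $T$. The evaluation $\mathrm{ev}:M\times\PP^1\to X$ is smooth. Its relative tangent bundle along $T=\{f_1\}\times\PP^1$ is the kernel $G$ of
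\[
\bigl(H^0(f_1^*T_X)\otimes\OO\bigr)\oplus T_{\PP^1}\longrightarrow f_1^*T_X .
\]
This map is surjective on global sections, so $H^1(G(j))=0$ for $j\geq0$. The conormal bundle of $T$ in $S$ is $\OO(1)$. Hence $\psi|_{\widehat S}$ lifts, order by order, to $M\times\PP^1$.

Since the splitting type is constant, $\mathrm{ev}^*W\cong\bigoplus\OO(w_j)$ locally over $M$. Line bundles on $\widehat S$ are determined by their degree on $T$. Therefore
\[
\psi^*W|_{\widehat S}\cong\bigoplus_j\OO(-w_jT).
\]
By Grothendieck's existence theorem, this holds over the completed local ring of the blown-up point. Let $e_j$ be the rational section $1$ of the $j$-th summand.

Let $W'$ be the double dual of the direct image of $\psi^*W$ on $\PP^1_{k[[\varepsilon]]}$. It is a vector bundle with generic fibre $\psi_\eta^*W$, and the $e_j$ form a formal basis at $t_0$. Its closed fibre $W'_0$ agrees with $f_0^*W$ away from $t_0$. At $t_0$, the bundle $f_0^*W$ has formal basis $t^{w_j}e_j$, where $t$ is a uniformizer. The first vector of this basis spans the fibre at $x$ of the summand $\OO(w_1)$ of $f_1^*W$.

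Line subbundles of $W'_0$ correspond to line subbundles $\Lambda\subset f_0^*W$. If $\Lambda$ is generated at $t_0$ by $\sum c_jt^{w_j}e_j$, the corresponding subbundle has degree
\[
\deg\Lambda+\min_j\,(w_j+\ord c_j).
\]
Both terms are at most $w_1$. Now assume the additional hypothesis. If $\Lambda$ is not the top summand of $f_0^*W$, the first term is at most $w_2$. If it is, then $c_j$ is a unit for some $j\geq2$, so the second term is at most $w_2$. Semicontinuity finishes the proof.
\end{proof}

\begin{proposition}\label{prop:restriction}
Let $\alpha$ be a free class, let $V_1,\dots,V_s$ be torsion-free sheaves on $X$, and let $\delta>0$. Then there are $n\geq1$ and a free rational curve $f$ of class $n\alpha$, along which the $V_l$ are locally free, such that
\[
\mx(f^*V_l)\leq n\bigl(\mx_\alpha(V_l)+\delta\bigr)\qquad\text{for all }l .
\]
\end{proposition}

\begin{proof}
Let $X^\circ$ be the locus where all $V_l$ are locally free. For a free curve $f$ in $X^\circ$ of class $n\alpha$ put
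\[
\Phi(f)=\frac1n\sum_l\sum_{j=1}^{\operatorname{rk}V_l}\mx\bigl(\textstyle\bigwedge^jf^*V_l\bigr).
\]
This is bounded below independently of $f$ and $n$. Fix $\theta>0$ and choose $f$ with $\Phi(f)<\inf\Phi+\theta$. After a general deformation, the splitting types of the $V_l$ are constant on a connected neighbourhood $M$ of $f$ consisting of free curves.

Let $V=V_l$ have type $d_1\geq\dots\geq d_r$ on $M$, and suppose that $d_j-d_{j+1}>2n\theta$. The first $j$ summands define a subbundle of $\mathrm{ev}^*V$. This gives a morphism from $M\times\PP^1$ to the Grassmann bundle of $V$.

We claim that this morphism is constant on the fibres of $\mathrm{ev}$. If not, smooth two pointed curves at which it takes different values, and apply Lemma \ref{lem:hecke} to all the exterior powers. The resulting bounds are open conditions. So there is a free curve over $k$, of class $2n\alpha$, with
\[
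\Phi\leq\Phi(f)-\frac{d_j-d_{j+1}}{2n}<\inf\Phi,
\]
which is absurd.

As $\mathrm{ev}$ is smooth, the fibre square of $M\times\PP^1$ over $X$ is reduced. Hence the subbundle descends to the open image of $\mathrm{ev}$, which contains $f(\PP^1)$. It extends to a subsheaf of $V$, and so $d_1+\dots+d_j\leq jn\,\mx_\alpha(V)$.

This inequality is also true for $j=r$. Take for $j$ the first index with $d_j-d_{j+1}>2n\theta$, or $j=r$ if there is none. Then $d_1\leq n\,\mx_\alpha(V)+2rn\theta$, and it remains to take $\theta$ small.
\end{proof}

The next lemma is an orbifold form of a theorem of Mehta and Ramanathan \cite{MR}, and we follow their argument.

\begin{lemma}\label{lem:MR}
Let $\alpha$ be a free class with $\mx_\alpha(\Omega_\cX)\leq0$. Then $\mx_\alpha(\Fr_p^*E)=p\,\mx_\alpha(E)$ for every torsion-free sheaf $E$ on $\cX$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:restriction} and \eqref{eq:easy}, sheaves on $X$ satisfy $\mx_\alpha(V\otimes V')\leq\mx_\alpha(V)+\mx_\alpha(V')$. On $\cX$ we have $\rho^*\rho_*E\subset E\subset(\rho^*\rho_*E)(D)$ in codimension one. Hence
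\begin{equation}\label{eq:tensor}
\mx_\alpha(E\otimes E')\leq\mx_\alpha(E)+\mx_\alpha(E')+2D\cdot\alpha .
\end{equation}

In the lemma the inequality $\geq$ is clear. For the other one we use induction on the rank, so we may assume that $E$ is semistable. Suppose that $\Fr_p^*E$ is not. Let $A$ be its maximal destabilizing subsheaf and $Q$ the quotient.

The lemma holds for $A^\vee$, $Q$ and their Frobenius pullbacks. Apply \eqref{eq:tensor} to $\Fr_q^*A^\vee$ and $\Fr_q^*Q$, divide by $q$, and let $q\to\infty$. This gives
\[
\mx_\alpha(A^\vee\otimes Q)\leq\mx_\alpha(A^\vee)+\mx_\alpha(Q)<0 .
\]
Torsion-free quotients of $T_\cX$ have non-negative slope. So the map $T_\cX\to\mathcal Hom(A,Q)$ induced by the canonical connection is zero. By Cartier descent, $A$ comes from a subsheaf of $E$. That subsheaf destabilizes $E$, a contradiction.
\end{proof}

\subsection{Very free Campana curves}

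\begin{proposition}\label{prop:construction}
Let $\alpha$ be a free class with $\mx_\alpha(\Omega_\cX)<0$. Then $(X,\Delta)$ is separably Campana rationally connected. It has a very free Campana curve whose class is a multiple of $\alpha$, which avoids $\Sing D$, and whose contact orders are prime to $p$.
\end{proposition}

\begin{proof}
Write $n_i=m_i^*$. Choose $q>3\max n_i$ with $q\,\mx_\alpha(\Omega_\cX)+3D\cdot\alpha<0$. Since $p\nmid n_i$, we can write
\[
q=r_i+n_iu_i,\qquad n_i\leq r_i<3n_i,\qquad p\nmid r_i .
\]
Lemma \ref{lem:MR} and \eqref{eq:round} give $\mx_\alpha(W(q,u))<0$. By Proposition \ref{prop:restriction} there is a free curve $h$, of class a multiple of $\alpha$, with $h^*W(q,u)^\vee$ ample. It is very free because $W(q,u)^\vee\subset\Fr_q^*T_X$. After a deformation it avoids $\Sing D$ and is transverse to $D$.

Put $g(t)=h(t^q)$. Then $g^*D_i=qG_i$, where the divisors $G_i$ are reduced and pairwise disjoint.

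For a curve $f$ not contained in $D$ and divisors $0\leq B_i\leq f^*D_i$, let $\mathcal T(f,B)$ be the dual of the kernel of the residue map $f^*\Omega_X(\log D)\to\bigoplus\OO_{B_i}$. For $B_i=u_iG_i$, the bundles $\mathcal T(g,B)$ and $h^*W(q,u)^\vee$ differ only by a Frobenius automorphism of $k$. So $\mathcal T(g,B)$ is ample.

We deform $g$ among the maps with $f^*D_i=r_iG_i+n_iB_i$, where $G_i$ is fixed and $B_i$ moves. Let $s_i$ and $z_i$ be the canonical sections of $\OO_X(D_i)$ and $\OO_{\PP^1}(r_iG_i)$. Let $Y\to\PP^1$ be the quasi-projective scheme of tuples
\[
t\in\PP^1,\qquad x\in X,\qquad \phi_i:\OO(D_i)|_x\xrightarrow{\ \sim\ }\OO(qG_i)|_t,\qquad y_i\in\OO(u_iG_i)|_t
\]
satisfying
\[
\phi_i(s_i(x))=z_i(t)\,y_i^{n_i}\qquad\text{for all }i .
\]
It is smooth over $\PP^1$. To see this, differentiate in $\phi_i$ when $x\notin D_i$, and use the independence of the $ds_i$ for the other indices. A section $\tau$ of $Y$ with all $y_i\neq0$ gives a map $f$ of the desired form, with $B_i=\operatorname{div}(y_i)$. The map $g$ comes from such a section.

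The torus action $(\phi_i,y_i)\mapsto(\lambda_i^{n_i}\phi_i,\lambda_iy_i)$ is infinitesimally free, because $p\nmid n_i$. It gives an exact sequence
\begin{equation}\label{eq:Y}
0\to\bigoplus_i\OO\to\tau^*T_{Y/\PP^1}\to\mathcal T(f,B)\to0 .
\end{equation}
To identify the quotient, work locally and keep the $\phi_i$ fixed. Then the $y_i$ with $x\in D_i$, together with the other coordinates $x_j$, are fibre coordinates. The field $\partial/\partial y_i$ maps to $n_iy_i^{-1}x_i\,\partial/\partial x_i$, as required.

By \eqref{eq:Y}, the bundle $\tau^*T_{Y/\PP^1}$ is globally generated for the section giving $g$. So this section has a smooth irreducible neighbourhood $M$ in the space of sections, on which $\mathcal T(f,B)$ is ample and $M\times\PP^1\to Y$ is smooth.

A general member of $M$ avoids the codimension two loci $\{y_i=y_{i'}=0\}$ for $i\neq i'$ and $\{y_i=0,\ t\in G_{i'}\}$ for all $i,i'$. Its divisors $B_i$ are also reduced. Indeed, sections of $\mathcal T(f,B)$ generate $1$-jets and lift in \eqref{eq:Y}. At a double zero of $y_i$, the torus directions do not change the $1$-jet of $y_i$. Hence double zeros occur in codimension two in $M\times\PP^1$.

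A general $f$ therefore avoids $\Sing D$, and its contact orders with $D_i$ are $r_i$ and $n_i$. These are at least $m_i$ and prime to $p$.

At a point of $B_i$, the form $d\log f^*x_i$ has residue $n_i\neq0$, so $df(\partial_t)$ generates $\mathcal T(f,B)$ modulo $f^*T_X(-\log D)$. Thus $\mathcal T(f,B)\subset T_f$. Hence $T_f$ is ample and $f$ is very free.

Finally, \eqref{eq:Y} shows that evaluation at two points outside $f^{-1}(D)$ has surjective differential at $f$. The contact points can be marked after an \'etale base change on $M$.
\end{proof}

\subsection{Proofs of Theorems \ref{thmD} and \ref{thmE}}

\begin{proof}[Proof of Theorem \ref{thmD}]
Assume (1) and let $f$ be a general member of the family. By Lemma \ref{lem:Tf}(4), sections of $T_f$ take arbitrary values at two general points. So $T_f$ is ample, which gives (2).

Assume (2). Then $T_f$ is ample, hence so is $f^*T_X$, and the class $\alpha$ of $f$ is free. Put $u_i=\lceil qa_i\rceil$. Lemma \ref{lem:Tf}(2) gives $\Fr_q^*T_f\subset f^*W(q,u)^\vee$, so $\mx(f^*W(q,u))\leq-q$. By \eqref{eq:easy} and \eqref{eq:round},
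\[
q\,\mx_\alpha(\Omega_\cX)\leq\mx_\alpha(\Fr_q^*\Omega_\cX)\leq-q+D\cdot\alpha .
\]
For large $q$ this gives (3). The remaining assertions are Proposition \ref{prop:construction}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmE}]
We have $\operatorname{Pic}X=\Z\,\OO(1)$, so necessity follows from Theorem \ref{thmD}. Assume that $-K^*$ is ample. We must show that a subsheaf $A\subset\Omega_\cX$ of rank $j$, with $0<j<\dim X$, has negative degree.

For a smooth complete intersection $Z$ in any characteristic, Bott's formula and the conormal sequences give
\[
H^0(\Omega^r_Z(-\ell))=0\quad(\ell>0,\ r<\dim Z),\qquad H^0(\Omega_Z^r)=0\quad(0<r<\dim Z);
\]
see \cite{Del}. The strata $D_I=\bigcap_{i\in I}D_i$ are smooth complete intersections, and $\Omega_X^j(\log D)$ is filtered by the sheaves $\Omega_{D_I}^{j-|I|}$. So $H^0(\Omega_X^j(\log D)(-\ell))=0$ for $\ell>0$.

Let $\OO(\ell)\subset\Omega_X^j(\log D)$ be the saturated subsheaf determined by $\det A$. Then $\ell\leq0$, and we are done if $\ell<0$. If $\ell=0$, its generator is not a regular form, so it has non-zero residue along some $D_i$. Then $\det A\subset\OO(-a_iD_i)$.
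\end{proof}

\section{Fano orbifold surfaces}\label{sec:surfaces}

In this section $(X,\Delta)$ is a Fano orbifold surface. We call it \emph{slope positive} if $\mx_\alpha(\Omega_\cX)<0$ for some nef class $\alpha$.

In the situation of Lemma \ref{lem:surface}(3), slopes with respect to a pulled back class do not involve the exceptional curves. So if $(X',\beta_*\Delta)$ is slope positive, then so is $(X,\Delta)$.

\subsection{Lemmas}

\begin{lemma}\label{lem:obstruction}
Let $f$ be a free Campana curve. Then $K^*$ is not pseudo-effective. If $\pi$ is a ruling with $\pi\circ f$ non-constant, then $\sum_z(1-1/m_z)<2$.
\end{lemma}

\begin{proof}
The class of $f$ is nef. Suppose that $K^*$ is pseudo-effective. By Lemma \ref{lem:Tf}, $T_f$ is trivial and $K^*\cdot f=0$. Then $df=0$, so $T_f=f^*T_X(-\log D)$ and $(K_X+D)\cdot f=0$. It follows that $D\cdot f=K_X\cdot f=0$, contrary to the Fano condition.

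Now let $g=\pi\circ f$ have degree $N>0$, and suppose that $\sum(1-1/m_z)\geq2$. As $T_f$ is globally generated, it has a section $v$ whose image $d\pi(v)\in H^0(g^*T_{\PP^1})$ is non-zero.

Let $t\in g^{-1}(z)$ have multiplicity $e_t=\sum\mu_\Gamma c_\Gamma$, where $c_\Gamma=\ord_tf^*\Gamma$. A uniformizer $w$ at $z$ pulls back to a unit times $\prod x_\Gamma^{\mu_\Gamma}$. Hence $v(w)/w$ equals $\sum\mu_\Gamma v(x_\Gamma)/x_\Gamma$ plus a regular function. The terms with $p\mid\mu_\Gamma$ vanish. By Lemma \ref{lem:Tf}(2), the others have poles of order at most $a_\Gamma c_\Gamma\leq e_t/m_z$. Therefore
\[
\ord_td\pi(v)\geq e_t(1-1/m_z).
\]

Since $d\pi(v)$ has $2N$ zeros, equality holds everywhere. So $m_z\mid e_t$ for all $t$ over $z$. As $p\nmid m_z$, the separable part of $g$ has the same property. If its degree is $N_0$, the Riemann--Hurwitz formula gives $2N_0-2\geq N_0\sum(1-1/m_z)\geq2N_0$, which is absurd.
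\end{proof}

\begin{lemma}\label{lem:cone}
If $(X,\Delta)$ is slope positive, then $\mx_\alpha(\Omega_\cX)<0$ for some ample free class $\alpha$.
\end{lemma}

\begin{proof}
After a small perturbation, the inequality holds for a rational ample class. This class lies in the convex open set
\[
U=\{\alpha\text{ ample}:\ \mx_\alpha(\Omega_X)<0\}.
\]
Let $\cC$ be the convex cone generated by the free classes. Every non-zero rational point of $\cC$ has a free multiple, so it suffices to prove $U\subset\cC$.

Very free curves pass through any given points of $X$ \cite[IV.3.9]{Kol}. So for each generator of the cone of curves there is a very free class that is positive on it. The sum of these classes lies in $U\cap\cC$. As $U$ is connected, it remains to show that every $\alpha\in U\cap\overline\cC$ is an interior point of $\overline\cC$.

Since $\alpha$ is big, it is enough to show that $\alpha+\delta\Gamma\in\overline\cC$ for each generator $\Gamma$ of the cone of curves and some $\delta>0$. This is clear if $\Gamma^2\geq0$, since $\Gamma$ is then free. Assume $\Gamma^2=-d<0$.

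Choose $c>0$ smaller than $-\mx_\alpha(\Omega_X)$ and $\alpha\cdot\Gamma$. Let $\alpha'\in\cC$ be rational and close to $\alpha$. Proposition \ref{prop:restriction} gives very free curves $h$ of class $n\alpha'$, with $n$ arbitrarily large, such that all summands of $h^*T_X$ have degree at least $r=\lfloor cn\rfloor$. We may assume that $h$ meets $\Gamma$ transversally, in at least $r$ points. Then $g(t)=h(t^q)$ has contact order $q$ with $\Gamma$ at points $t_1,\dots,t_r$.

Put $\ell=\lfloor q/d\rfloor$. Let $S$ be the blow-up of $\PP^1_{k[[\varepsilon]]}$ at the points $t_j$ of the closed fibre, and write its closed fibre as $R\cup\bigcup T_j$. Map $R$ by $g$, and map each $T_j$ onto $\Gamma$ with degree $\ell$, compatibly at the nodes.

Let $z$ be the canonical section of $Z=d\ell\sum T_j$, and let $s$ be that of $\Gamma$. In the total space of $\OO(\Gamma)\boxtimes\OO(-Z)$ over $X\times S$, define $Y$ by $s=zy$. Then $Y$ is smooth over $S$ and equals $X\times S$ away from $Z$.

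The map on the closed fibre lifts to a section of $Y$. On $R$, the quotient $y=g^*s/z$ is regular because $q\geq d\ell$. On $T_j$ the line bundle has degree $0$, and we take $y$ constant.

Along this section $T_{Y/S}$ is globally generated on every component. On $T_j$ it is an extension of $\OO(2\ell)$ by $\OO$. On $R$ it contains $g^*T_X(-d\ell\sum t_j)$, whose summands have degree at least $qr-d\ell r\geq0$. So the section extends over $S$, and its generic fibre is a free curve of class $qn\alpha'+r\ell\,\Gamma$.

Letting $q,n\to\infty$ and $\alpha'\to\alpha$, we get $\alpha+(c/d)\Gamma\in\overline\cC$.
\end{proof}

For rational $\alpha$, the condition $\mx_\alpha(\Omega_\cX)<0$ says that $K^*\cdot\alpha<0$ and $L\cdot\alpha<0$ for all saturated rank one subsheaves $L\subset\Omega_\cX$.

Such an $L$ determines saturated line bundles $L_X\subset\Omega_X$ and $\Ll\subset\Omega_X(\log D)$. Call $D_i$ \emph{invariant} if the residue map $\Ll\to\OO_{D_i}$ is non-zero, and let $I$ be the set of these indices. The local bases give
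\begin{equation}\label{eq:L}
L\equiv\Ll-\sum_{i\in I}a_iD_i\equiv L_X+\sum_{i\in I}(1-a_i)D_i .
\end{equation}

\begin{lemma}\label{lem:L}
\begin{enumerate}
\item If $D_i$ is invariant, then $\Ll\cdot D_i\leq0$.
\item Let $\Gamma\subset D$ be rational with at most three branches. Then $\Ll\cdot\Gamma\leq1$. If equality holds, $\Gamma$ has three branches and all of them are invariant.
\item Let $\alpha$ be a rational nef class with $K^*\cdot\alpha<0$. Suppose that $L\cdot\alpha<0$ whenever $-\Ll$ is not nef. Then $(X,\Delta)$ is slope positive.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate. In (2) we may assume that $\Gamma$ is not invariant. Then $\Ll|_\Gamma$ maps non-trivially to $\Omega_\Gamma((D-\Gamma)|_\Gamma)$, which has degree at most $1$. If $\Ll\cdot\Gamma=1$, there are three branches and the map is an isomorphism. So the residues along the branches are non-zero.

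For (3), add a small ample class to $\alpha$ to get $\alpha'$. The negative degrees $L\cdot\alpha$ are bounded away from zero, so they stay negative, as does the degree of $K^*$. Suppose that $-\Ll$ is nef and $L\cdot\alpha'\geq0$. Then \eqref{eq:L} gives $I=\emptyset$ and $L_X\equiv0$. This yields a non-zero regular $1$-form on the rational surface $X$, which is impossible.
\end{proof}

\subsection{Rulings and slope positivity}

The fibre class $F$ of a ruling satisfies $\Delta\cdot F<2$. So the multiplicities of the horizontal components of $D$, repeated according to their degrees, form a spherical list. In particular $D\cdot F\leq3$.

\begin{proposition}\label{prop:separable}
Let $\pi$ be a ruling with $\Delta^*\cdot F<2$ and $\sum_z(1-1/m_z)<2$. If the horizontal components of $D$ are separable over $\PP^1$, then $(X,\Delta)$ is slope positive.
\end{proposition}

\begin{proof}
In each fibre choose a component $\Gamma_z$ computing $m_z$. The remaining components of fibres, together with $F$, are numerically independent. So there is a rational class $\alpha$ with $\alpha\cdot F=1$ that is orthogonal to those remaining components. It is nef after adding a large multiple of $F$.

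Let $L_\pi$ be the saturation of $\pi^*\Omega_{\PP^1}$ in $\Omega_\cX$. By separability, $L_\pi\equiv-2F+\sum l_\Gamma\Gamma$ with all $\Gamma$ vertical. If $p\nmid\mu_\Gamma$, the local basis of $\Omega_\cX$ gives $l_\Gamma=\mu_\Gamma-a_\Gamma$. Hence
\[
L_\pi\cdot\alpha=-2+\sum_z(1-1/m_z)<0 .
\]
Any other $L$ maps non-trivially to $\Omega_\cX/L_\pi$, so $L\cdot\alpha\leq K^*\cdot\alpha-L_\pi\cdot\alpha$. As we add multiples of $F$, the number $L_\pi\cdot\alpha$ stays fixed and $K^*\cdot\alpha$ tends to $-\infty$.
\end{proof}

\begin{proposition}\label{prop:inseparable}
Let $\pi$ be a ruling with $\Delta^*\cdot F<2$. If some horizontal component $D_0$ of $D$ is inseparable over $\PP^1$, then $(X,\Delta)$ is slope positive.
\end{proposition}

\begin{proof}
We have $D_0\cdot F=p\in\{2,3\}$, so $D_0$ is rational and meets each fibre in one point. It is the only horizontal component. For $p=2$ this holds because the coefficients of $\Delta^*$ are at least $2/3$.

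Since $D_0\cdot F\leq3$, every reducible fibre contains a $(-1)$-curve $E$ with $D_0\cdot E\leq1$. So we can contract $X$ over $\PP^1$ to some $\FF_e$, keeping $D_0$ smooth. Let $\sigma$ be a minimal section. Adjunction gives $D_0\cdot\sigma=1-ep/2$. Thus either $e=0$, or $e=1$, $p=2$ and $D_0$ is the pullback of a plane conic.

The image of $D$ consists of $D_0$ and fibres $C_1,\dots,C_s$. Each $C_j$ is tangent to $D_0$, so the point of tangency is blown up in $X$.

If $e=1$ and $s=0$, then $X$ dominates $\PP^2$ with a conic as boundary, which is slope positive by Theorems \ref{thmD} and \ref{thmE}. If $e=1$ and $s\geq1$, the elementary transformation at a point of tangency reduces us to $e=0$.

So let $e=0$. We claim that $s\leq1$. Otherwise let $E\subset X$ be the strict transform of the exceptional curve of the blow-up of $y=C_1\cap D_0$. If $E\not\subset D$, then $E^2=-1$ by Lemma \ref{lem:surface}(2). Then $E$ meets both $C_1$ and $D_0$, contrary to that lemma. So $E\subset D$.

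The fibre through $y$ of the second ruling has a negative strict transform, which is not in $D$. This must be a $(-1)$-curve, so it meets both $E$ and $C_2$. This again contradicts Lemma \ref{lem:surface}(2).

Hence the horizontal boundary of the second ruling consists of at most two sections. Each of its fibres has a component of multiplicity one outside $D$, so all $m_z$ equal $1$. Proposition \ref{prop:separable} applies to this ruling.
\end{proof}

\begin{proposition}\label{prop:hard}
Suppose that $K^*$ is not pseudo-effective and that $\Delta^*\cdot F\geq2$ for every ruling. Then $(X,\Delta)$ is slope positive.
\end{proposition}

\begin{proof}
A negative curve outside $D$ is a $(-1)$-curve $E$ with $D\cdot E\leq1$ and $K^*\cdot E<0$. Its contraction preserves the hypotheses. So we may assume that \emph{all negative curves lie in $D$}. This property passes to all smooth contractions of $X$.

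The case $X=\PP^2$ follows from Theorems \ref{thmD} and \ref{thmE}, and the hypotheses exclude $X=\FF_0$. In all other cases each ruling has a negative section, which lies in $D$.

Each ruling has $D\cdot F=3$. Its triple of horizontal multiplicities is spherical, while the starred triple is not. So one of the following holds:
\begin{equation}\label{eq:triples}
\begin{aligned}
&p=2;\\
&p=3\text{ and the triple is }(2,3,3),\ (2,3,4)\text{ or }(2,3,5);\\
&p=5\text{ and the triple is }(2,3,5).
\end{aligned}
\end{equation}
Fix a ruling. If possible, choose one whose horizontal boundary consists of three sections.

\smallskip
\emph{Step 1: a model.} Successively contract vertical $(-1)$-curves with at most two branches. One branch of such a curve is vertical, so the boundary stays SNC. Call the result $X_0$.

On $X_0$ every vertical $(-1)$-curve has three branches. It therefore accounts for at least $2$ of the horizontal degree $3$. So a reducible fibre has exactly one $(-1)$-curve $E$, and $E$ does not have multiplicity one. Since $D$ contains a section, $E$ has multiplicity $2$, one horizontal branch, and two vertical branches of multiplicity one. These two become $(-1)$-curves when $E$ is contracted.

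The fibre is thus $C+2E+C'$. The horizontal boundary consists of a section $\sigma$, which meets $C$ say, and an irreducible bisection $D'$, which meets $E$. Call such a fibre \emph{ramified}.

Contracting $E$ and $C'$ in each ramified fibre gives $\gamma:X\to\FF_e$. The image of $D'$ is smooth and tangent to $C$.

A minimal section of $\FF_e$ lies in the boundary. For $e=0$, take the one through a blown-up point. If there is a ramified fibre, then $e\geq1$, since otherwise the minimal section through the point of tangency would be a second section in $D$. In all cases we write $\sigma$ for this minimal section. Let $C_1,\dots,C_s$ be the boundary fibres of $\FF_e$. All exceptional curves of $\gamma$ lie over them.

\smallskip
\emph{Step 2: an inequality.} Let $a',a''$ be the values of $a$ on the two horizontal branches of a general fibre other than $\sigma$. Put
\[
\bar a=1-a'-a''\ \geq\ a_\sigma .
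\]
On $\FF_e$ let
\[
\Theta=(1-\bar a)\sigma+\sum_H(1-a_H)H+\sum_{l=1}^sC_l,
\]
where $H$ runs over the other horizontal components. Then $\Theta\cdot F=2$, so $K_{\FF_e}+\Theta\equiv\kappa F$. Intersecting with $\sigma$ gives
\begin{equation}\label{eq:kappa}
\kappa=e\bar a+\sum_H(1-a_H)\,H\cdot\sigma+s-2 .
\end{equation}

For a component $\Gamma$ of $\gamma^*C_l$, let $\mu_\Gamma$ be its multiplicity and $A_\Gamma$ its log discrepancy with respect to $(\FF_e,\Theta)$. Put
\[
g_l=\max_\Gamma\frac{a_\Gamma-A_\Gamma}{\mu_\Gamma}\ \geq\ a_{C_l}.
\]
On $X$ we have $K^*\equiv\kappa F+(\bar a-a_\sigma)\sigma+\sum_\Gamma(A_\Gamma-a_\Gamma)\Gamma$. As $K^*$ is not pseudo-effective,
\begin{equation}\label{eq:gain}
\kappa<\sum_lg_l .
\end{equation}

\smallskip
\emph{Step 3: there is a ramified fibre.} Here $a'=a''$. By \eqref{eq:triples}, either $p=2$ and $a'=\bar a=\frac13$, or $p=3$, $a'=\frac14$ and $\bar a=a_\sigma=\frac12$. In both cases $a_\Gamma\leq\bar a$ for all $\Gamma\subset D$.

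Put $j=D'\cdot\sigma$. If $(e,j)=(1,0)$, then $D'$ comes from a plane conic. The lines through the point of tangency then give a ruling whose horizontal boundary consists of sections. This contradicts our choice, so $e+j\geq2$.

The surface $X_0$ is a log resolution of $(\FF_e,\Theta-\bar a\sum C_l)$. For this pair, the curves $C_l$ and $E$ have log discrepancy $\bar a$, and the curves $C'$ have $\bar a+a'$. Hence every divisor centred in a boundary fibre has log discrepancy at least $\bar a$. This says $A_\Gamma+\bar a\mu_\Gamma\geq\bar a\geq a_\Gamma$, so $g_l\leq\bar a$.

Now \eqref{eq:kappa} and \eqref{eq:gain} give $2\bar a+s-2\leq\kappa<s\bar a$. Therefore $s=1$ and $(e-1)\bar a+(1-a')j<1$. So $(e,j)$ is $(2,0)$ or $(1,1)$, or it is $(3,0)$ and $p=2$.

The curve $D'$ has genus $g=e+j-1$, and $D'^2=4g+2$ on $X_0$. In each of the three cases we find on $X_0$ that
\[
K^*\cdot D'=2g-2+(1-a_E)+j(1-a_\sigma)-a'(4g+2)<0 .
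\]

The negative curves of $X_0$ are $\sigma,C,E,C'$, and only $E$ has three branches. If $-\Ll$ is not nef, Lemma \ref{lem:L}(2) shows that $D'$ is invariant. Then $L\cdot D'\leq-a'D'^2<0$ by \eqref{eq:L} and Lemma \ref{lem:L}(1). So Lemma \ref{lem:L}(3) applies on $X_0$ with $\alpha=D'$.

\smallskip
\emph{Step 4: there is no ramified fibre, and $\kappa<\sum a_{C_l}$.} Now $X_0=\FF_e$, and we work on this surface. Put $\alpha_0=\sigma+eF$. Then
\[
K^*\cdot\alpha_0=\kappa-\sum_l a_{C_l}<0 .
\]
So $\alpha_0$ is not the fibre class of a ruling, and $e\geq1$.

Suppose that $L\cdot\alpha_0\geq0$. We have $L_X\cdot\alpha_0\leq-2$. For $e=1$ this follows from $H^0(\Omega_{\PP^2}(1))=0$. For $e\geq2$, the tangent bundle on a general member of $|\alpha_0|$ is an extension of $\OO(e)$ by $\OO(2)$.

By \eqref{eq:L}, the invariant components contribute at least $2$ to $\Delta^*\cdot\alpha_0$, which is less than $e+2$. The horizontal components other than $\sigma$ contribute at least $e$. So one of them is invariant, say $H\equiv c\alpha_0+jF$ with $c\geq1$ and $j\geq0$.

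Then $\Ll\cdot\alpha_0\geq1$ by \eqref{eq:L}. As $\Ll\cdot H\leq0$, we get $\Ll\cdot F\leq-1$. Hence $\Ll\cdot\sigma\geq1+e\geq2$, contrary to Lemma \ref{lem:L}(2). So $X_0$ is slope positive.

\smallskip
\emph{Step 5: the remaining case.} There is no ramified fibre, and
\begin{equation}\label{eq:window}
\sum_la_{C_l}\ \leq\ \kappa\ <\ \sum_lg_l .
\end{equation}
Call $C=C_l$ \emph{special} if $g_l>a_C$. There is at least one special fibre, and so $\kappa>0$.

Let $\Gamma$ compute $g_l$ for a special fibre. Then $\Gamma$ is exceptional and $A_\Gamma<1$. So its log discrepancy for the reduced boundary of $\FF_e$ is zero. It is therefore a monomial divisor over a point of $C\cap H$, with $H$ horizontal and possibly equal to $\sigma$.

Let $\mu,\nu\geq1$ be its coefficients in $\gamma^*C$ and $\gamma^*H$. Put $\tilde a_H=a_H$ for $H\neq\sigma$, and $\tilde a_\sigma=\bar a$. Then $A_\Gamma=\nu\tilde a_H$. Together with Lemma \ref{lem:surface}(3), this gives
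\begin{equation}\label{eq:special}
a_C<g_l=\frac{a_\Gamma-\nu\tilde a_H}{\mu},\qquad b_C>\frac{b_\Gamma-\nu b_H}{\mu}.
\end{equation}
Appendix \ref{app:two} shows that $(X,\Delta)$ is slope positive if $p=2$. Appendices \ref{app:three} and \ref{app:five} show that this case does not occur for $p=3$ or $p=5$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thmD}, condition (1) implies slope positivity. By Lemma \ref{lem:cone} and Proposition \ref{prop:construction}, slope positivity implies (1) and (3). Clearly (3) implies (2), and (2) implies (4) by Lemma \ref{lem:obstruction}.

It remains to deduce slope positivity from (4). If some ruling has $\Delta^*\cdot F<2$, use Proposition \ref{prop:separable} or \ref{prop:inseparable}. Otherwise use Proposition \ref{prop:hard}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
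Under either hypothesis, a spherical list of multiplicities stays spherical when it is starred. In the first case $-K^*$ is ample. In the second, $X$ has a ruling and $K^*\cdot F<0$. So $K^*$ is not pseudo-effective.

Every ruling has a section $\sigma$ with $\sigma^2\leq0$. It meets the fibre over $z$ in a component $\Gamma_z$ of multiplicity one, so $m_z\leq m^*_{\Gamma_z}$. By \eqref{eq:adj}, the numbers $m_{\Gamma_z}\geq2$ form a spherical list. Hence $\sum(1-1/m_z)<2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Four general lines in $\PP^2$ give a Fano orbifold when $\sum1/m_i>1$. Condition (4) fails when $\sum1/m_i^*\leq1$. Both inequalities hold in the following cases.
\[
\begin{array}{c|c}
p&(m_1,m_2,m_3,m_4)\\\hline
2,\ 3,\ 5&(3,4,4,5)\\
7,\ 41&(2,3,7,41)\\
11,\ 13&(2,3,11,13)\\
17&(2,3,9,17)\\
19&(2,4,5,19)\\
23&(2,3,8,23)
\end{array}
\]

Conversely, let $p\geq29$ and $p\neq41$. By Corollary \ref{corB} we may assume $X=\PP^2$, and we must show $\deg\Delta^*<3$. Let $w_1\leq\dots\leq w_d$ be the $m_i$, each repeated $\deg D_i$ times. The Fano condition reads $\sum1/w_j>d-3$, so $d\leq5$. We need the same inequality for the $w_j^*$. This is clear if $d\leq3$.

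If $d=5$, then either all $w_j\leq5$ or the list is $(2,2,2,2,n)$. The inequality persists in both cases.

Let $d=4$. If $1/w_1+1/w_2+1/w_3\geq1$, then $w_1=w_2=2$ or $w_3\leq6$, and the inequality persists. Otherwise the defect $1-1/w_1-1/w_2-1/w_3$ is positive and less than $1/w_4$. It equals $1/42$ for $(2,3,7)$, and it is at least $1/24$ for every other triple. So either all $w_j\leq23$, or the list is $(2,3,7,w)$ with $w\leq41$. In the first case nothing changes, and in the second $w^*\leq41$.
\end{proof}

\appendix

\section{Characteristic 2}\label{app:two}

In all three appendices we are in Step 5 of the proof of Proposition \ref{prop:hard}.

\begin{proposition}
If $p=2$, then $(X,\Delta)$ is slope positive.
\end{proposition}

\begin{proof}
All starred multiplicities of boundary curves are odd and at least $3$, and two of the three horizontal ones equal $3$. So $\{a',a''\}=\{\frac13,a\}$ for some $a\leq\frac13$, and $\bar a=\frac23-a$.

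A special fibre requires $\tilde a_H<\frac13$. Hence $a\leq\frac15$, the curve $H$ is a section with $a_H=a$, and $g_l\leq\frac13-a$. Thus \eqref{eq:window} gives
\[
0<\kappa<\frac s3-a .
\]
By \eqref{eq:kappa}, the number $\kappa-(s-2)$ is a sum of $e$ terms $\frac23-a$ and some terms $\frac23$ or $1-a$. This excludes $s\geq2$. For $s=1$ the sum lies strictly between $1$ and $\frac43-a$, so it consists of two terms $\frac23-a$.

Therefore $e=2$, the section $\sigma$ meets no other horizontal component, and $\kappa=\frac13-2a$. In particular $a\leq\frac17$, and
\[
a_C\leq\tfrac13-2a<\frac{a_\Gamma-\nu a}{\mu}.
\]
As $a_\Gamma\leq\frac13$, we get $(\mu-1)(\frac13-2a)<(2-\nu)a$. So $\nu=1$. Moreover $\mu\leq3$ if $a=\frac17$, and $\mu=1$ if $a\leq\frac19$. Note that $m_H\geq\frac1a-1$.

Suppose that $a_\Gamma=\frac13$. If $a=\frac17$, then \eqref{eq:special} gives $b_C>\frac1{18}$, contrary to $a_C\leq\frac1{21}$. If $a\leq\frac19$, it gives $b_C>\frac13-\frac18$, so $a_C\geq\frac15$ and hence $a\leq\frac1{15}$. Then $b_C>\frac13-\frac1{14}>\frac14$, so $a_C=\frac13>\kappa$, a contradiction.

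So $a_\Gamma\leq\frac15$. The displayed inequality now forces $a_\Gamma=\frac15$, $a=\frac17$ and $\mu=1$. Then $b_C>\frac15-\frac16$, so $a_C\geq\frac1{29}$.

The surface $X$ dominates the blow-up $X_1$ of $\FF_2$ at $C\cap H$, whose exceptional curve is $\Gamma$. Let $H'$ be the third section, so that $a_{H'}=\frac13$. On $X_1$ put
\[
\alpha=3(\sigma+2F)-2\Gamma\equiv2H'+\sigma+2C .
\]
The negative curves are $\sigma,C,\Gamma$, and $\alpha$ has degrees $0,1,2$ on them. So $\alpha$ is nef, and
\[
K^*\cdot\alpha=3(\kappa-a_C)+2(a_C+a-a_\Gamma)=\tfrac1{35}-a_C<0 .
\]

Suppose that $-\Ll$ is not nef. By Lemma \ref{lem:L}, we have $\Ll\cdot C=1$, the curves $\sigma,H',\Gamma$ are invariant, and $\Ll\cdot\alpha\leq2$. Since $H'\cdot\alpha=6$, formula \eqref{eq:L} gives $L\cdot\alpha\leq2-\frac63-\frac25<0$. So Lemma \ref{lem:L}(3) applies on $X_1$.
\end{proof}

\section{Characteristic 3}\label{app:three}

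\begin{proposition}
The inequalities \eqref{eq:window} cannot hold if $p=3$.
\end{proposition}

\begin{proof}
The starred horizontal triple is $(2,4,4)$ or $(2,4,5)$. For a special fibre we therefore have $\tilde a_H\in\{\frac15,\frac14,\frac3{10}\}$, $b_H\leq\frac13$ and $a_\Gamma\in\{\frac12,\frac14\}$.

If $(a_\Gamma,\nu)\neq(\frac12,1)$, then $\tilde a_H=b_H=\frac15$, and $g_l$ is $\frac1{10\mu}$ or $\frac1{20\mu}$. By \eqref{eq:special} this unit fraction is less than $b_C$. It is then at most $a_C$, a contradiction.

So $m_\Gamma=2$ and $\nu=1$. The curve $\Gamma$ arises from $\mu$ successive blow-ups on $C$. The last centre is $C\cap\Gamma'$, where $\Gamma'=H$ if $\mu=1$. If $\mu\geq2$, then on the resulting surface $\Gamma'$ is a $(-2)$-curve with two branches, and \eqref{eq:adj} gives $b_{\Gamma'}<\frac12$. In both cases $b_{\Gamma'}\leq\frac13$.

Lemma \ref{lem:surface}(3) now gives $b_C>\frac12-\frac13$, so $a_C\geq\frac15$. By \eqref{eq:special}, it follows that $\mu=1$ and that $(m_C,m_H)$ is $(3,5)$ or $(5,3)$.

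The other two horizontal multiplicities are $2$ and some $n$. Apply \eqref{eq:adj} to $C$ on the blow-up extracting $\Gamma$. This gives $n<m_C$, which excludes $(3,5)$. Hence:
\begin{itemize}
\item every special fibre has $m_C=5$ and $g_l=\frac14$;
\item the horizontal triple is $(2,3,3)$ or $(2,3,4)$, so $\kappa\in\frac14\Z$ and $b_\sigma\geq\frac14$.
\end{itemize}

Since $s\leq3$, we have $\sum g_l-\sum a_{C_l}<\frac14$. By \eqref{eq:window}, some $g_l$ is not in $\frac14\Z$. That fibre, say $C_2$, is not special and has $m_{C_2}\geq5$.

So $\sigma$ has two branches of multiplicity at least $5$, and hence no others. Then $s=2$ and $\kappa=e\bar a<\frac14+\frac15$, so $e=1$ and $\kappa=\frac14$. Now \eqref{eq:adj} for $\sigma$ gives $\frac15+b_{C_2}>\frac14$. Thus $m_{C_2}\leq19$ and $a_{C_2}\geq\frac1{19}$. But then $\sum a_{C_l}\geq\frac15+\frac1{19}>\kappa$, contrary to \eqref{eq:window}.
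\end{proof}

\section{Characteristic 5}\label{app:five}

\begin{proposition}
The inequalities \eqref{eq:window} cannot hold if $p=5$.
\end{proposition}

\begin{proof}
The starred horizontal triple is $(2,3,6)$, so $\bar a=a_\sigma$ and $\kappa\in\frac16\Z$.

For a special fibre, $a_\Gamma-\nu a_H$ is $\frac13$, $\frac16$ or $\frac1{12}$. Correspondingly, $b_\Gamma-\nu b_H$ is at least $\frac3{10}$, $\frac1{10}$ or $\frac1{20}$. So \eqref{eq:special} leaves two possibilities:
\[
g_l\leq\tfrac1{12},\qquad\text{or}\qquad\tfrac19\leq a_C<g_l=\tfrac16 .
\]
In particular, no interval $[a_{C_l},g_l)$ contains a multiple of $\frac1{12}$.

By \eqref{eq:window}, at least two fibres must have $a_{C_l}\notin\frac1{12}\Z$. These have $m_{C_l}\geq7$ and $g_l\leq\frac16$, and $\sigma$ has no further branches. Then $s=2$ and $\kappa=ea_\sigma<\frac13$. So $e=1$, $m_\sigma=5$ and $\kappa=\frac16$.

Now \eqref{eq:adj} for $\sigma$ gives $b_{C_1}+b_{C_2}>\frac15$. Since $a_{C_l}\geq\frac56b_{C_l}$, we get $a_{C_1}+a_{C_2}>\kappa$, contrary to \eqref{eq:window}.
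\end{proof}

\end{document}
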